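\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathscr R}
\newcommand{\EE}{\mathscr E}
\newcommand{\BB}{\mathscr B}
\newcommand{\DD}{\mathcal D}
\newcommand{\YY}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\bi}{\mathbf i}
\newcommand{\sq}{\mathsf q}
\newcommand{\sd}{\mathsf d}
\newcommand{\sM}{\mathsf M}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
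\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the complexity of the cyclotomic quiver Hecke algebra of type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the complexity of a cyclotomic quiver Hecke algebra of type $C$ is at most its defect, over any field.
For all fundamental weights but one we prove that equality holds, and obtain a closed formula for the complexity whose vanishing is Speyer's semisimplicity criterion.
In higher levels, we determine how fast the complexity grows when the charges are separated.
\end{abstract}

\section{Introduction}

Khovanov and Lauda~\cite{kl1,kl2} and Rouquier~\cite{rou} attached \emph{quiver Hecke algebras} to every symmetrisable Cartan matrix.
By a theorem of Kang and Kashiwara~\cite{kk}, their cyclotomic quotients $\RR^\La_n=\bigoplus_{\hgt\beta=n}\RR^\La_\beta$ categorify the integrable module of highest weight $\La$.
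In types $C^{(1)}_\ell$ and $C_\infty$, with $\La=\La_{\kappa_1}+\dots+\La_{\kappa_l}$ and $0\le\kappa_a\le\ell$, Speyer~\cite{sp} proved that $\RR^\La_n$ is semisimple exactly when the following conditions hold, the indices being read modulo $\ell+1$.
\begin{enumerate}[label=(SS\arabic*),leftmargin=4em]
\item $\langle\La,\alpha_i^\vee+\alpha_{i+1}^\vee+\dots+\alpha_{i+n-1}^\vee\rangle\le1$ for every $i$.
\item $\frac{n-1}2\le\kappa_a\le\ell-\frac{n-1}2$ for every $a$.
\end{enumerate}
Li and Shi~\cite{ls} have extended this criterion to several other types.
They show that a non-zero $\RR^\La_\beta$ is semisimple if and only if its \emph{defect} $\df\beta=(\La,\beta)-\frac12(\beta,\beta)$ vanishes.
The representation type of $\RR^\La_\beta$ in type $C$ is also known~\cite{ahsw,ch}.

Here we measure how far $\RR^\La_n$ is from being semisimple.
The \emph{complexity} $\cx A$ of a finite-dimensional algebra $A$ is the least integer $c\ge0$ such that $\dim\Ext^h_A(M,N)=O(h^{c-1})$ for all finite-dimensional modules $M$ and $N$, or $\infty$ if there is no such integer.
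The algebra $\RR^\La_n$ is symmetric~\cite[Proposition~3.10]{svv}, so it is semisimple if and only if its complexity is $0$.
A formula for the complexity therefore refines Speyer's theorem in the way that Quillen's dimension theorem refines Maschke's theorem.
For related work on Hecke algebras of classical type in characteristic zero, see~\cite{lin,nx}.

\begin{thm}[Main Theorem]\label{main}
In type $C^{(1)}_\ell$ or $C_\infty$, the following hold over any field.
\begin{enumerate}[label=(\roman*)]
\item If $\RR^\La_\beta\ne0$, then $\cx\RR^\La_\beta\le\df\beta$.
If \textup{(SS1)} and \textup{(SS2)} hold with an integer $s\ge1$ in place of $n$, then $\cx\RR^\La_n\le(1+\frac1\ell)\frac ns$ for all $n$.
\item Let $\La=\La_\kappa$, with $(\ell,\kappa)\ne(2,1)$, and put $j=\min\{\kappa,\ell-\kappa\}$.
Then $\cx\RR^\La_\beta=\df\beta$ whenever $\RR^\La_\beta\ne0$, and
\[
\cx\RR^\La_n=\max\{k+2m\mid k,m\in\Z_{\ge0},\ 2k(j+k)+2\ell m\le n\},
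\]
where we take $m=0$ and omit the term $2\ell m$ if $\ell=\infty$.
\item Let $\ell<\infty$, and suppose that $\kappa_1,\dots,\kappa_l$ lie in $\{1,\dots,\ell-3\}$ and differ pairwise by at least $2$.
Then $\cx\RR^\La_{m\delta}=\df(m\delta)=2lm$ for all $m$, where $\delta$ is the null root, and $\cx\RR^\La_n=ln/\ell+O(1)$ as $n\to\infty$.
\end{enumerate}
\end{thm}

In defect zero, (i) is the sufficiency half of the criterion of Li and Shi.
The maximum in (ii) is $0$ exactly when (SS2) holds.
For $\La=\La_0$ it equals $\lfloor n/2\rfloor$ if $\ell=2$, and $\lfloor\sqrt{n/2}\rfloor$ if $\ell=\infty$.
By (iii), both bounds in (i) are attained in every level: take $s\ge7$ odd, $\ell=ls-1$, $\kappa_a=as-\frac{s+1}2$ and $n=2\ell m$.

Two questions remain.
For $(\ell,\La)=(2,\La_1)$ we prove only the upper bound.
In higher levels we have no formula for general $\beta$, and the complexity can be smaller than the defect, as $\RR^{3\La_1}_{\alpha_1}=\F[x]/(x^3)$ shows.

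Both halves of the proof use the differential graded model of $\RR^\La_\beta$ due to Naisse and Vaz~\cite{nv}.
For the upper bound we apply a Coxeter complex to it, as Kato~\cite{kato} did for Hecke algebras.
For the lower bound we use Koszul duality to reduce to finding critical points of a function, following the theory of complete intersections~\cite{ab,bw}.
The Koszul dual is akin to Webster's cylindrical algebras~\cite{web}, and its centre to the Coulomb branches of~\cite{bfn}.
We write the critical points down on a self-dual version of the chainsaw quiver of Finkelberg and Rybnikov~\cite{fr}.

\section{Background}

Throughout, $\F$ is a field and modules are left modules.
We make no use of the usual grading on quiver Hecke algebras.
For fixed $\La$ and $n$, the algebra $\RR^\La_n$ of type $C_\infty$ coincides with that of type $C^{(1)}_\ell$ for all large $\ell$.
So we assume from now on that $2\le\ell<\infty$.

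\subsection{The quiver Hecke algebras}

Let $I=\{0,\dots,\ell\}$.
We write $\alpha_i$, $\alpha_i^\vee$ and $\La_i$ for the simple roots, simple coroots and fundamental weights of type $C^{(1)}_\ell$, and $\mathsf Q^+$ for the positive cone of the root lattice.
For $\beta=\sum b_i\alpha_i\in\mathsf Q^+$, put $f_0=2b_0$, $f_\ell=2b_\ell$ and $f_i=b_i$ for $0<i<\ell$.
Then
\begin{equation}\label{forms}
\begin{aligned}
\hgt\beta&=\tfrac12f_0+f_1+\dots+f_{\ell-1}+\tfrac12f_\ell, &
(\La,\beta)&=\textstyle\sum_af_{\kappa_a},\\
\langle\beta,\alpha_i^\vee\rangle&=\textstyle\sum_{|i'-i|=1}(f_i-f_{i'}), &
(\beta,\beta)&=\textstyle\sum_{i<\ell}(f_i-f_{i+1})^2.
\end{aligned}
\end{equation}
The null root $\delta$ has $f_i=2$ for all $i$.
If $\beta\notin\Z\delta$, then $(\beta,\beta)$ is even and positive.

Put $Q_{01}(u,v)=v^2-u$, $Q_{\ell-1,\ell}(u,v)=v-u^2$, and $Q_{i,i+1}(u,v)=v-u$ for the remaining $i$.
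Put $Q_{ii}=0$, $Q_{ii'}=1$ if $|i-i'|>1$, and $Q_{i'i}(u,v)=Q_{ii'}(v,u)$.
Let $n=\hgt\beta$ and $I^\beta=\{\bi\in I^n\mid\sum\alpha_{i_r}=\beta\}$.
The group $\Sym_n$ acts by place permutation on the commutative algebra $P=\bigoplus_{\bi\in I^\beta}\F[x_1,\dots,x_n]e(\bi)$, in which the $e(\bi)$ are orthogonal idempotents.
The algebra $\RR_\beta$ is generated by $P$ and $\psi_1,\dots,\psi_{n-1}$, with relations
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad
\psi_rx_s=x_s\psi_r\ \ (s\ne r,r+1),\qquad
\psi_r\psi_s=\psi_s\psi_r\ \ (|r-s|>1),\\
(\psi_rx_{r+1}-x_r\psi_r)e(\bi)=(x_{r+1}\psi_r-\psi_rx_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\\
\psi_r^2e(\bi)=Q_{i_ri_{r+1}}(x_r,x_{r+1})e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)
=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(x_r,x_{r+1})-Q_{i_ri_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\bi).
\end{gather*}
Write $x_r^\La=\sum_\bi x_r^{\langle\La,\alpha_{i_r}^\vee\rangle}e(\bi)$.
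Then $\RR^\La_\beta=\RR_\beta/(x_1^\La)$ is finite-dimensional.
Other choices of signs in the $Q_{ii'}$, such as that in~\cite{sp}, give isomorphic algebras, by rescaling the generators.

The algebra $\RR_\beta$ is free over $P$ on either side, with a basis $\{\psi_w\mid w\in\Sym_n\}$ given by a choice of reduced expressions.
Its centre is the polynomial ring $Z=P^{\Sym_n}$.
Let $Z_+$ be the ideal of elements of $Z$ without constant term, let $\mathbb L$ be the fraction field of $Z$, and put $\mathbb K=P\otimes_Z\mathbb L$.

For $r\ne s$, define $\sd_{rs},\sq_{rs}\in P$ as follows.
Their $\bi$-components are $x_r-x_s$ and $1$ respectively if $i_r=i_s$, and are $1$ and $Q_{i_ri_s}(x_r,x_s)$ otherwise.
The \emph{intertwiners}
\[
\varphi_r=\sd_{r,r+1}\psi_r+\sum_{i_r=i_{r+1}}e(\bi)
\]
satisfy the braid relations, together with $\varphi_r^2=\sq_{r,r+1}$ and $\varphi_wg=w(g)\varphi_w$ for $g\in P$; see~\cite[\S1.3]{kkk}.
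Consequently $\RR_\beta\otimes_Z\mathbb L=\bigoplus_w\mathbb K\varphi_w$.

\subsection{Induction, restriction and complexity}

We write $M\circ N$ for the module induced from the $\RR_\beta\otimes\RR_\gamma$-module $M\otimes N$.
We write $F_i$ and $E_i$ for induction and restriction between $\RR^\La_\beta$ and $\RR^\La_{\beta+\alpha_i}$.
A module is called \emph{finite} if it is finite-dimensional and every $x_r$ acts nilpotently on it.
For a finite $\RR_\beta$-module $L\ne0$, let $\varepsilon_i(L)$ be the largest $a$ such that $e(\bi)L\ne0$ for some $\bi$ beginning with $a$ copies of $i$.

\begin{thm}\label{known}
\begin{enumerate}[label=(\roman*)]
\item \textup{\cite[Theorems~4.5, 4.7 and~5.2]{kk}}
The functors $E_i$ and $F_i$ are exact and preserve projectives.
For every $\RR^\La_\beta$-module $M$ there is an exact sequence
\[
0\to\RR_{\alpha_i}\circ M\to M\circ\RR_{\alpha_i}\to F_iM\to0.
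\]
The module $M$ is a summand of $E_iF_iM$ if $\langle\La-\beta,\alpha_i^\vee\rangle>0$, and of $F_iE_iM$ if $\langle\La-\beta,\alpha_i^\vee\rangle<0$.
\item \textup{\cite[Theorem~6.4]{cr}, \cite{kk}}
If $\La-\beta$ and $\La-\beta'$ are conjugate under the Weyl group, then $\RR^\La_\beta$ and $\RR^\La_{\beta'}$ are derived equivalent.
\item \textup{\cite[\S3.2]{kl1}, \cite{kl2}}
Let $L$ be a simple finite $\RR_\beta$-module with $\varepsilon_i(L)=a$, and let $L(i)$ be the simple finite $\RR_{\alpha_i}$-module.
There is a simple finite module $L'$ and a surjection $L(i)^{\circ a}\circ L'\to L$ such that every composition factor of the kernel has $\varepsilon_i<a$.
\end{enumerate}
\end{thm}

We define the complexity of $\RR_\beta$, and of tensor products of the algebras above, as in the introduction but using finite modules only.
Each of these algebras has finitely many simple finite modules, and it suffices to test those.
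Our algebras are defined over the prime field, which is perfect, so their complexity depends only on the characteristic of $\F$.
We may therefore assume that $\F$ is algebraically closed, and then $\cx(A\otimes A')\le\cx A+\cx A'$ by the K\"unneth formula.
The estimate defining $\cx A$ extends from modules to bounded complexes, so derived equivalent finite-dimensional algebras have the same complexity.

\begin{lem}\label{reduce}
\begin{enumerate}[label=(\roman*)]
\item The complexity of $\RR^\La_\beta$ over $\F$ is at least its complexity over $\C$.
\item $\cx\RR^\La_n$ is the maximum of $\cx\RR^\La_\beta$ over those $\beta$ for which $\hgt\beta\le n$ and $\La-\beta$ is dominant.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\Z$, the algebra $\RR^\La_\beta$ is free of finite rank~\cite[Proposition~2.4]{aps}.
Choose lattices in two modules over $\mathbb Q$, and a free resolution of the first lattice.
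Reduction modulo a prime cannot decrease the dimensions of the $\Ext$ groups, which gives (i).

By Theorem~\ref{known}(ii), $\cx\RR^\La_n$ is at most the maximum in (ii).
Since $\sum_i\langle\La-\beta,\alpha_i^\vee\rangle=l$, some $\langle\La-\beta,\alpha_i^\vee\rangle$ is positive.
For this $i$, the minimal projective resolution of an $\RR^\La_\beta$-module $M$ grows no faster than that of $F_iM$, by Theorem~\ref{known}(i).
So $\cx\RR^\La_n$ is weakly increasing in $n$, which gives the reverse inequality.
\end{proof}

\subsection{A differential graded model}

Adjoin exterior variables $\omega_1,\dots,\omega_n$ to $\RR_\beta\otimes_Z\mathbb L$, commuting with $\mathbb K$ and satisfying $\varphi_w\omega_r=\omega_{w(r)}\varphi_w$.
We make this a dg algebra by putting $\omega_r$ in degree $-1$ and setting $d\omega_r=x_r^\La$.
Let $\EE=\EE(\beta)$ be the dg subalgebra generated by $\RR_\beta$ and $\psi_0:=\omega_1$, and let $\EE_k$ be its component of degree $-k$.

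For $J\subseteq\{0,\dots,n-1\}$, let $\EE_J$ be the subalgebra generated by $P$ and the $\psi_r$ with $r\in J$.
If $0\notin J$, this is the usual parabolic subalgebra of $\RR_\beta$.
We abbreviate $\EE_{\{0,\dots,n-2\}}$ to $\EE'$.
The next lemma is due to Naisse and Vaz~\cite{nv}; we include a proof for our conventions.

\begin{lem}\label{dg}
\begin{enumerate}[label=(\roman*)]
\item The algebra $\EE$ is free over $P$ on either side, with a basis $\{\psi_w\}$ indexed by the Coxeter group of type $B_n$.
\item The natural map $\EE\to\RR^\La_\beta$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\psi_0$ has square zero, and commutes with $P$ and with $\psi_r$ for $r\ge2$.
Moreover $\psi_0\psi_1\psi_0=\omega_1\omega_2\sd_{12}^{-1}\varphi_1$ anticommutes with $\psi_1$.
This is clear on $e(\bi)$ if $i_1\ne i_2$.
If $i_1=i_2$, it holds because $\omega_1\omega_2\sd_{12}^{-1}$ commutes with $\psi_1$ and $\varphi_1$ anticommutes with it.
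So the braid relations of type $B_n$ hold up to signs and shorter words, and the $\psi_w$ span $\EE$ over $P$.
They are independent because $\EE\otimes_Z\mathbb L$ has rank $2^nn!$ over $\mathbb K$.
This proves (i).

It follows that $\EE$ is free over each $\EE_J$, on the $\psi_w$ with $w$ a minimal coset representative.
It is semifree, because $d$ shortens words.
It also follows that $\EE_J$ is a direct sum of algebras $\EE(\beta')\otimes\RR_{\gamma_1}\otimes\dots\otimes\RR_{\gamma_t}$ with $\beta'+\sum\gamma_a=\beta$.

By induction on $n$, $\EE'$ is quasi-isomorphic to $A'=\bigoplus_i\RR^\La_{\beta-\alpha_i}\otimes\F[x_n]$.
So $\EE$ is quasi-isomorphic to $\EE\otimes_{\EE'}A'$.
Of the $2n$ minimal coset representatives, $n$ do not involve $s_0$ and $n$ involve it once.
Hence this complex has two terms, which are free of the same finite rank over $\F[x_1+\dots+x_n]$.
The cokernel of its differential is the finite-dimensional algebra $\RR^\La_\beta$, so the differential is injective.
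\end{proof}

\section{Complexity of $\RR^\La_n$}

\subsection{The upper bound}

Let $H$ be either $\RR_\beta$ with $n\ge2$, or $\EE$ with $n\ge1$.Let $G$ be the corresponding Coxeter group, $\mathsf S$ the set indexing its generators, and $H_J=\EE_J$ for $J\subseteq\mathsf S$.
By Lemma~\ref{dg}, $\Ext$ groups over $\EE_J$ may be computed over $H^0(\EE_J)$, and we put $\cx\EE_J=\cx H^0(\EE_J)$.

\begin{lem}\label{coxeter}
We have $\cx H\le1+\max_{J\subsetneq\mathsf S}\cx H_J$.
\end{lem}

\begin{proof}
Let $M$ and $N$ be finite $H^0(H)$-modules.
Form the Coxeter complex
\[
0\to H\otimes_PM\to\bigoplus_{|J|=1}H\otimes_{H_J}M\to\dots\to\bigoplus_{|J|=|\mathsf S|-1}H\otimes_{H_J}M\to M\to0,
\]
whose maps are the natural surjections with the usual signs.
Each $H\otimes_{H_J}M$ is the direct sum of the spaces $\psi_w\otimes M$ with $w$ minimal in $wG_J$.
Filter by the length of $w$.
In the associated graded complex, $w$ contributes $M$ tensored with the augmented chain complex of the simplex on $\{r\mid ws_r>w\}$.
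This is exact unless $w$ is the longest element.

So the Coxeter complex is exact except at its left end, where the kernel $M'$ has the same dimension as $M$.
The kernel lies in degree $0$ if $H=\RR_\beta$, and in degree $-n$ if $H=\EE$.
Thus it is a shift of a finite $H^0(H)$-module $M''$.
Put $\sigma=n-1$ in the first case and $\sigma=2n$ in the second.
By Frobenius reciprocity,
\[
\dim\Ext^h_H(M,N)\le\dim\Ext_H^{h-\sigma}(M'',N)+\sum_{J\subsetneq\mathsf S}\dim\Ext_{H_J}^{h+1+|J|-|\mathsf S|}(M,N).
\]
Fix $N$, and let $\epsilon_h$ be the supremum of $\dim\Ext^h_H(M,N)/\dim M$ over all non-zero finite $M$.
It is attained at a simple module.
With $c=\max_J\cx H_J$, we obtain $\epsilon_h\le\epsilon_{h-\sigma}+O(h^{c-1})$.
The error term is eventually zero if $c=0$, so in all cases $\epsilon_h=O(h^c)$.
\end{proof}

For $\gamma\in\mathsf Q^+$, let $m(\gamma)$ be the largest $m$ such that $\gamma-m\delta\in\mathsf Q^+$.
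For $\gamma$ without full support, the next lemma is the homological finiteness in finite type studied by McNamara~\cite{mcn}.

\begin{lem}\label{affine}
We have $\cx\RR_\gamma\le\max\{0,2m(\gamma)-1\}$.
\end{lem}

\begin{proof}
We use induction on $\hgt\gamma$.
The case of height at most $1$ is clear.
Put $m=m(\gamma)$, and let $c$ be the largest complexity of a proper parabolic subalgebra of $\RR_\gamma$.
By induction $c\le\max\{0,2m-1\}$.

Suppose that $\gamma=m\delta$.
In a proper decomposition $\gamma=\sum\gamma_a$, either two of the $m(\gamma_a)$ are positive or $\sum m(\gamma_a)<m$.
So $c\le2m-2$, and Lemma~\ref{coxeter} applies.

Otherwise $(\gamma,\gamma)>0$, so $\langle\gamma,\alpha_i^\vee\rangle>0$ for some $i$.
We show that $\dim\Ext^h(L,N)=O(h^{c-1})$ for all finite $N$ and simple finite $L$.
This estimate holds if $L$ is replaced by a module induced from a finite module for a proper parabolic subalgebra.
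So Theorem~\ref{known}(iii) and induction on $\varepsilon_i(L)$ reduce us to the case $\varepsilon_i(L)=0$.
Then $L$ is an $\RR^{\La'}_\gamma$-module for some dominant $\La'$ with $\langle\La',\alpha_i^\vee\rangle=0$.
By Theorem~\ref{known}(i), $L$ is a summand of $F_iM$ with $M=E_iL$.
This module is resolved by $\RR_{\alpha_i}\circ M$ and $M\circ\RR_{\alpha_i}$, which satisfy the estimate by Frobenius reciprocity.
\end{proof}

\begin{thm}\label{upper}
If $\RR^\La_\beta\ne0$, then $\cx\RR^\La_\beta\le\df\beta$.
\end{thm}

\begin{proof}
We use induction on $\hgt\beta$, the case $\beta=0$ being clear.
The defect depends only on the Weyl group orbit of $\mu=\La-\beta$.
So by Theorem~\ref{known}(ii) we may assume that $\mu$ is dominant.
By Lemmas~\ref{dg}, \ref{coxeter} and~\ref{affine}, there is a non-zero $\gamma\in\mathsf Q^+$ with $\RR^\La_{\beta-\gamma}\ne0$ and
\[
\cx\RR^\La_\beta\le\df(\beta-\gamma)+\max\{1,2m(\gamma)\}.
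\]
Now $\df\beta-\df(\beta-\gamma)=(\mu,\gamma)+\frac12(\gamma,\gamma)$, and both terms are non-negative.
The first is at least $m(\gamma)(\mu,\delta)=2lm(\gamma)$.
If $m(\gamma)=0$, the second is at least $1$.
\end{proof}

\begin{lem}\label{defect}
Let $\hgt\beta=n$.
Then $\df\beta\le ln/\ell+\ell l^2/2$.
If \textup{(SS1)} and \textup{(SS2)} hold with $s\ge1$ in place of $n$, then $\df\beta\le(1+\frac1\ell)\frac ns$.
\end{lem}

\begin{proof}
By~\eqref{forms}, $n/\ell$ is a weighted mean of the $f_i$, so each $f_i$ is at most $n/\ell+\sum_{a<\ell}|f_a-f_{a+1}|$.
The first claim follows, since $lu-u^2/2\le l^2/2$.

For the second, let $K$ run over the maximal intervals in the sets $\{i\mid f_i\ge h\}$, for all integers $h\ge1$.
Let $t_K$ be the number of charges $\kappa_a$ in $K$, and let $e_K=|K\cap\{0,\ell\}|$.
We have $(\beta,\beta)\ge\sum|f_i-f_{i+1}|=\sum_K(2-e_K)$, so
\[
\df\beta\le\sum_K(t_K-1+e_K/2),\qquad n=\sum_K(|K|-e_K/2).
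\]
Terms with $t_K=0$ contribute at most $0$ to the first sum.
If $t_K\ge1$, the hypotheses give $|K|\ge1+(t_K-1)s+e_K(s-1)/2$.
Hence
\[
s(t_K-1+e_K/2)\le(|K|-e_K/2)+e_K-1\le(1+\tfrac1\ell)(|K|-e_K/2),
\]
because $|K|-e_K/2=\ell$ when $e_K=2$.
\end{proof}

\subsection{A criterion for lower bounds}

By Lemma~\ref{reduce}(i), we may take $\F=\C$ from now on.
Fix $\beta$ of height $n\ge1$, and write $R=\RR_\beta=\EE_0$ and $R'=\EE'_0$.
For the moment we ignore the differential of $\EE$.

Minimal coset representatives for $\EE'$ in $\EE$ involve $s_0$ at most once, so $\EE\otimes_{\EE'}R'$ lives in degrees $0$ and $-1$.
As a left $R$-module, $\EE_1$ has basis $\omega_1\psi_1\cdots\psi_{r-1}$ for $1\le r\le n$, and the first $n-1$ of these elements span $R\EE'_1$.
Putting $\theta=\omega_1\psi_1\cdots\psi_{n-1}$, we obtain an exact sequence of $\EE$-modules
\begin{equation}\label{ses}
0\to R\to\EE\otimes_{\EE'}R'\to R\to0,
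\end{equation}
where the first map sends $1$ to $\theta$.
Induction on $n$ and iterated mapping cones now give a resolution of $R$ by finitely generated projective $\EE$-modules, of which the $k$th is generated in degree $-k$.
Thus $\EE$ is Koszul over $R$.

Let $\BB=\bigoplus_k\BB_k=\Ext^*_\EE(R,R)^{\mathrm{op}}$ be its Koszul dual.
We use the following standard facts; see~\cite[\S2]{bgs} for a semisimple base ring and~\cite[Chapters~1--2]{pos} for the present generality.
Each $\BB_k$ is a finitely generated projective right $R$-module, with $\BB_0=R$ and $\BB_1=\Hom_R(\EE_1,R)$.
For every $\BB$-module $Y$, the Koszul complex $\Hom_R(\EE,Y)$ computes $\Tor^\BB(R,Y)$, and the following complex is exact:
\begin{equation}\label{koszul}
0\to\BB\otimes_R\Hom_R(\EE_n,Y)\to\dots\to\BB\otimes_R\Hom_R(\EE_0,Y)\to Y\to0.
\end{equation}

In particular $\BB$ is projective over $Z$, and so embeds in
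\[
\BB\otimes_Z\mathbb L=\bigoplus_w\mathbb K[y_1,\dots,y_n]\varphi_w.
\]
Here the $y_r$ are dual to the $\omega_r$, and $\varphi_wy_r=y_{w(r)}\varphi_w$.
An $\Sym_n$-invariant element of $\mathbb K[y_1,\dots,y_n]$ which lies in $\BB$ is central.
One example is $\sum_r\sum_{i_r=i}x_r^ay_re(\bi)$, for $i\in I$ and $a\ge0$, since it maps $\EE_1=R\omega_1R$ into $R$.
We call these elements the \emph{moments}.
Another is
\[
W=\sum_rx_r^\La y_r,
\]
which is the differential $d\colon\EE_1\to R$.
We also put $D=\prod_{r<s}\sq_{rs}$ and, for $1\le k\le n$,
\[
\zeta_k=\sum_{|J|=k}\ \prod_{r\in J}y_r\prod_{\substack{r,s\in J\\ r<s}}\frac{\sd_{rs}^2}{\sq_{rs}},
\]
where $J$ runs over subsets of $\{1,\dots,n\}$.

\begin{lem}\label{integral}
Let $g=\sum_\lambda g_\lambda y^\lambda$ be a polynomial in the moments with coefficients in $Z[1/D]$.
If $g_\lambda\prod_{r<s}\sq_{rs}^{\min(\lambda_r,\lambda_s)}\in P$ for all $\lambda$, then $g\in\BB$.
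The $\zeta_k$ lie in $\BB$, and $\BB$ is finitely generated as a $Z[\zeta_1,\dots,\zeta_n]$-module.
\end{lem}

\begin{proof}
Let $c=s_1\cdots s_{n-1}$ and $u=\prod_{s>1}\sd_{1s}$.
Then $\theta\equiv u^{-1}\varphi_c\omega_n$ modulo terms involving the other $\omega_r$.
So the class of~\eqref{ses}, which sends $\theta$ to $1$ and kills $\EE'_1$, is $\pi=y_n\varphi_c^{-1}u\in\BB_1$.
For $1\le k\le n$ we have $\varphi_c^k=\varphi_{c^k}\prod_{n-k<r<s}\sq_{rs}$, and therefore $\pi^n=\pm\zeta_n$.

Put $\Delta=\prod_{r<s}\sd_{rs}^2\in Z$ and $g_J=\prod_{r\in J}y_r\big/\prod_{r,s\in J,\,r<s}\sq_{rs}$.
Up to a unit of $P[1/\Delta]$, $\pi^k$ is equal to $g_J\varphi_{c^k}^{-1}$ with $J=\{n-k+1,\dots,n\}$.
If $w$ is minimal in $w(\Sym_{n-k}\times\Sym_k)$, then $\varphi_{c^k}=\varphi_{c^kw^{-1}}\varphi_w$.
So $\varphi_w\pi^k\varphi_{c^kw^{-1}}$ is a unit multiple of $g_{w(J)}$.
Hence $\BB[1/\Delta]$ contains every $g_J$, and thus also
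\[
y^\lambda\Big/\prod_{r<s}\sq_{rs}^{\min(\lambda_r,\lambda_s)}=\prod_{h\ge1}g_{\{r\mid\lambda_r\ge h\}}.
\]
It follows that $g\in\BB[1/\Delta]\cap\BB[1/D]$.
This intersection is $\BB$, as $\Delta$ and $D$ are coprime in $Z$.

By the Cayley--Hamilton theorem, for $i\ne i'$ there is a single polynomial over $Z[1/D]$ whose value at $(x_r,x_s)$ is $1/Q_{ii'}(x_r,x_s)$ whenever $(i_r,i_s)=(i,i')$.
Write $k!\,\zeta_k$ as a sum over all $k$-tuples of indices, the factors $\sd_{rs}$ making the terms with a repeated index vanish.
We see that $\zeta_k$ is a polynomial in the moments over $Z[1/D]$, so $\zeta_k\in\BB$.

Let $\BB'$ be the Koszul dual of $\EE'$.
The long exact sequence of~\eqref{ses} embeds $\BB/\pi\BB$ in $\Ext^*_{\EE'}(R',R)=\BB'\otimes_{R'}R$, by the map which sets $y_n=0$.
On the target, $\zeta_1,\dots,\zeta_{n-1}$ act as the corresponding elements for height $n-1$.
By induction, $\BB/\pi\BB$ is finitely generated over $Z[\zeta_1,\dots,\zeta_n]$.
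Hence so is $\BB/\pi^n\BB=\BB/\zeta_n\BB$, and the graded Nakayama lemma completes the proof.
\end{proof}

Let $S$ be any finitely generated graded central subalgebra of $\BB$ containing $Z$, $W$ and the $\zeta_k$.
Define $\Crit\subseteq\Spec S$ to be the closure of the set of maximal ideals $\mathfrak m$ such that $Z_+\subseteq\mathfrak m$ and $W\in\mathfrak m^2$.

\begin{prop}\label{criterion}
We have $\cx\RR^\La_\beta\ge\dim\Crit$.
\end{prop}

\begin{proof}
Let $\mathfrak p$ be the prime ideal of an irreducible component of $\Crit$.
It is homogeneous and contains $Z_+$ and $W$.
The differential of $W$ vanishes at a dense set of closed points of the component, hence at its generic point.
As we are in characteristic zero, we may write $-W=\sum_ag_ag'_a$ with $g_a,g'_a\in\mathfrak pS_{\mathfrak p}$.
Let $\mathcal K$ be the tensor product of the matrix factorisations $(g_a,g_a')$.
It is a non-zero free $\Z/2$-graded $S_{\mathfrak p}$-module with an odd operator, whose entries lie in $\mathfrak pS_{\mathfrak p}$ and whose square is $-W$.

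We shall use the following observation.
\begin{itemize}
\item[$(*)$]
Let $(Y',d_0)$ be an exact complex of $S$-modules which is bounded below.
Let $d_1$ be an $S$-linear operator of degree $-1$ with $(d_0+d_1)^2=W$.
Then $\mathcal K\otimes_SY'$, with the total differential, is acyclic.
\end{itemize}
Indeed, the canonical truncations of $Y'$ are stable under $d_1$ and exhaust $Y'$.
Each successive quotient has two terms, and $d_0^{-1}$ is a contracting homotopy for its tensor product with $\mathcal K$.

Let $\sum b_a\otimes v_a\in\BB_1\otimes_R\EE_1$ be the canonical element, which is $\sum y_r\otimes\omega_r$ over $\mathbb L$.
For a dg $\EE$-module $M$, let $\Phi M$ be $\BB\otimes_RM$ with the operator
\[
b\otimes v\longmapsto b\otimes dv+\sum bb_a\otimes v_av,
\]
whose square is $W$.
By $(*)$, the functor $\Psi M=H^*(\mathcal K\otimes_S\Phi M)$ kills acyclic modules which are bounded below.
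It therefore descends to the bounded below derived category of $\EE$.

Put $\BB_k$ in cohomological degree $2k$, and let $Y=\BB/\mathfrak p\BB$.
Each $Y_k$ is finite-dimensional, and $Y_{\mathfrak p}\ne0$ by Lemma~\ref{integral} and Nakayama's lemma.
Since $WY=0$,
\[
N=\Hom_\BB(\Phi\EE,Y)=\Hom_R(\EE,Y)
\]
is a dg $\EE$-module, and it is bounded below.
Its differential is the sum of the Koszul differential and the transpose of $d$.
The homology of the former is $\Tor^\BB(R,Y)$.
This is a finitely generated $S$-module killed by $Z_+$ and by all elements of positive degree, so it is finite-dimensional.
Filtering $N$ by the sum of the degrees $k$ and $k'$ in $\Hom_R(\EE_{k'},Y_k)$, we see that $H^*(N)$ is finite-dimensional too.
By Lemma~\ref{dg}, $N$ is thus an object of the bounded derived category of finite-dimensional $\RR^\La_\beta$-modules.

The action of $S$ on $Y$ gives linear maps $S_k\to\Ext^{2k}(N,N)$.
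By~\eqref{koszul} and $(*)$, the evaluation map $\Phi N\to Y$ induces an isomorphism $\Psi N\cong\mathcal K\otimes_SY$; the differential on the right is zero because $\mathfrak pY=0$.
This module is non-zero, and every element of $S_k\setminus\mathfrak p$ acts invertibly on it.
So the kernel of $S_k\to\Ext^{2k}(N,N)$ lies in $\mathfrak p$.
Hence $\dim\Ext^{2k}(N,N)\ge\dim(S/\mathfrak p)_k$ for all $k$, and $\cx\RR^\La_\beta\ge\dim S/\mathfrak p$.
\end{proof}

\subsection{The lower bound}

It remains to construct enough points of $\Crit$.
We continue to write $f_i$ for the integers attached to $\beta$.

\begin{defn}
A \emph{datum} consists of vector spaces $V_i$ of dimension $f_i$, symplectic forms on $V_0$ and $V_\ell$, linear maps $X_i\colon V_i\to V_i$ and $T_i\colon V_i\to V_{i+1}$, vectors $p_i\in V_i$ and covectors $q_i\in V_i^*$.
We require that $X_i\in\mathfrak{sp}(V_i)$ and $q_i=\langle\,\cdot\,,p_i\rangle$ for $i=0,\ell$, and that
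\begin{equation}\label{chain}
X_{i+1}T_i-T_iX_i=p_{i+1}q_i\qquad(0\le i<\ell).
\end{equation}
\end{defn}

We unfold a datum to the index set $\Z/2\ell\Z$.
Identify $V_0$ and $V_\ell$ with their duals by $v\mapsto\langle\,\cdot\,,v\rangle$.
For $0<i<\ell$ put $V_{-i}=V_i^*$, $X_{-i}=-X_i^{\mathsf t}$, $p_{-i}=q_i$ and $q_{-i}=p_i$, and for $0\le i<\ell$ put $T_{-i-1}=T_i^{\mathsf t}$.
A \emph{path vector} is obtained by applying a composite of $X$'s and $T$'s to some $p_i$.
A \emph{path function} is obtained by applying the appropriate $q_{i'}$ to a path vector.
Up to sign, the pairing of path vectors in $V_i$ and $V_{-i}$ is a path function.

An $\Sym_n$-invariant element of $\mathbb K[y_1,\dots,y_n]$ is a function of variables $x_{i,r}$ and $y_{i,r}$, for $i\in I$ and $1\le r\le b_i$.
These variables define a \emph{generic datum} $\DD(x,y)$, as follows.
For $0<i<\ell$, let $\Sigma_i=\{x_{i,r}\}_r$, and give $x_{i,r}$ the mass $y_{i,r}$.
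For $i=0,\ell$, let $\Sigma_i=\{\pm\sqrt{x_{i,r}}\}_r$, and give $t=\pm\sqrt{x_{i,r}}$ the mass $y_{i,r}/2t$.
Let $V_i$ be the space of functions on $\Sigma_i$, let $X_i$ be multiplication by the coordinate $t$, and put $p_i=1$ and
\begin{gather*}
q_i(g)=\sum_t\mass(t)g(t),\qquad
(T_ig)(t')=\sum_t\frac{\mass(t)g(t)}{t'-t},\\
\langle g,g'\rangle=\sum_t\mass(t)g(t)g'(-t)\quad(i=0,\ell).
\end{gather*}
The unfolded datum is given by the same formulae up to sign, with $\Sigma_{-i}=-\Sigma_i$.
Put $a_i=\langle\La,\alpha_i^\vee\rangle$ for $0<i<\ell$, and $a_i=2\langle\La,\alpha_i^\vee\rangle+1$ for $i=0,\ell$.
Then, on $\DD(x,y)$,
\begin{equation}\label{W}
W=\sum_{i\in I}q_iX_i^{a_i}p_i.
\end{equation}

\begin{lem}\label{functions}
The path functions of $\DD(x,y)$ lie in $\BB$.
Each $\zeta_k$ is the value at $\DD(x,y)$ of an isomorphism-invariant polynomial function on data.
\end{lem}

\begin{proof}
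A path function is a sum, over sequences $t_0,\dots,t_h$ of points of consecutive sets $\Sigma_i$, of terms
\[
\pm(\text{a fixed monomial in the }t_a)\cdot\prod_a\mass(t_a)\Big/\prod_a(t_{a+1}-t_a).
\]
As in Lemma~\ref{integral}, each $1/(t_{a+1}-t_a)$ is a fixed polynomial in $t_a$ and $t_{a+1}$ over $Z[1/D]$.
Each sum $\sum\mass(t)t^b$ is zero or a moment, up to sign.
So a path function is a polynomial in the moments over $Z[1/D]$.

Consider the pole along a factor $t'-t$ of $\sq_{rs}$.
It arises only from steps $t\to t'$ and $-t'\to-t$.
These involve four distinct points of the disjoint union of the $\Sigma_i$, so two such steps are never adjacent in the sequence.
Each of them therefore accounts for its own factor $y_ry_s$, and Lemma~\ref{integral} applies.

Now consider the part of $\zeta_k$ in which $J$ contains $c_i$ variables of residue $i$, for each $i$.
Put $h_i=c_i$ for $0<i<\ell$, and $h_i=2c_i$ for $i=0,\ell$.
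Define $\Theta_i\colon\bigwedge^{h_i}V_i\to\bigwedge^{h_{i+1}}V_{i+1}$ as follows.
If $h_{i+1}\ge h_i$, apply $T_i$ and then wedge with the first $h_{i+1}-h_i$ of the vectors $p_{i+1},X_{i+1}p_{i+1},\dots$.
Otherwise, contract with the first $h_i-h_{i+1}$ of the covectors $q_i,q_iX_i,\dots$ and then apply $T_i$.
By the Cauchy--Vandermonde determinant, the matrix entry of $\Theta_i$ at subsets $\Sigma\subseteq\Sigma_i$ and $\Sigma'\subseteq\Sigma_{i+1}$ is
\[
\pm\operatorname{Van}(\Sigma)\operatorname{Van}(\Sigma')\prod_{t\in\Sigma}\mass(t)\Big/\prod_{t\in\Sigma,\,t'\in\Sigma'}(t'-t).
\]
Here $\operatorname{Van}$ is the Vandermonde product, and the sign depends only on $h_i$ and $h_{i+1}$.

Apply $\Theta_{\ell-1}\cdots\Theta_0$ to the $c_0$th divided power of the bivector inverse to the form on $V_0$.
Then pair the result with the $c_\ell$th divided power of the form on $V_\ell$.
These divided powers are supported on the subsets $\Sigma=\{\pm t_1,\dots,\pm t_c\}$, with coefficients $\pm\prod\mass(t_a)^{-1}$ and $\pm\prod\mass(t_a)$ respectively.
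For such a subset, $\operatorname{Van}(\Sigma)=\pm\prod_a2t_a\prod_{a<b}(t_a^2-t_b^2)^2$.
The factors $2t_a$ cancel, and we obtain the given part of $\zeta_k$, up to an overall sign.
\end{proof}

We now take $S$ to be generated by $Z$, $W$, the $\zeta_k$, and the path functions of length at most $L$, where $L$ is sufficiently large.
Note that $Z$ is generated by the coefficients of the characteristic polynomials of the $X_i$.
So all these generators extend to polynomial functions on data.

For the rest of the paper, assume that $f_i-f_{i+1}\in\{0,1\}$ for all $i<\ell$.
Put $\rho_i=T_{i-1}\cdots T_0\colon V_0\to V_i$, and let $\sM=\rho_\ell^*\rho_\ell$, where $*$ denotes the symplectic adjoint.
We call a datum \emph{good} if
\begin{enumerate}[label=(G\arabic*),leftmargin=4em]
\item each $T_i$ is surjective, and $\ker T_i\cap\ker q_i=0$;
\item the covectors $q_i\rho_i\sM^b$, for $0\le i<\ell$ and $b\ge0$, span $V_0^*$.
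\end{enumerate}
In a good datum the path vectors span every $V_i$, for $i\in\Z/2\ell\Z$.
For $V_0$ this is (G2), and for the other spaces it then follows from (G1).

\begin{lem}\label{dense}
The variety $\YY$ of good data, on fixed spaces with fixed forms, is irreducible.
The data isomorphic to some $\DD(x,y)$ are dense in $\YY$.
\end{lem}

\begin{proof}
Goodness is an open condition on $(T_i,q_i)_{i<\ell}$.
For fixed $(T_i,q_i)_{i<\ell}$, the equations~\eqref{chain} are linear in $X_0,\dots,X_\ell$ and $p_1,\dots,p_\ell$.
A linear dependence between them is a family of maps $C_i\colon V_{i+1}\to V_i$ such that $q_iC_i=0$ and $T_{i-1}C_{i-1}=C_iT_i$, with $C_0T_0$ and $T_{\ell-1}C_{\ell-1}$ self-adjoint.
Put $E=C_0T_0$.
Then $\rho_iE=C_i\rho_{i+1}$ and $\rho_\ell E=T_{\ell-1}C_{\ell-1}\rho_\ell$, so $E$ commutes with $\sM$.
Hence $q_i\rho_i\sM^bE=0$ for all $i<\ell$ and $b\ge0$, which forces $E=0$ and then $C_i=0$.
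So $\YY$ is a vector bundle over an open subset of an affine space.

Call a datum \emph{regular} if each $X_i$ has distinct eigenvalues, $p_i$ has a non-zero component in every eigenspace for $i>0$, and $q_i$ is non-zero on every eigenspace for $i<\ell$.
This is an open condition.
In a regular datum, $X_i$ and $X_{i+1}$ have no common eigenvalue, by~\eqref{chain}.
Scaling the eigenvectors so that they sum to $p_i$ then identifies the datum with some $\DD(x,y)$.
So it suffices to find one regular datum in $\YY$.

Write $V_0$ as an orthogonal sum of planes, and list symplectic bases of the planes one after another.
Choose the $T_i$ so that $\ker\rho_i$ is spanned by the first $f_0-f_i$ basis vectors, and so that $\sM$ acts by distinct non-zero scalars on the planes outside $\ker\rho_\ell$.
For general $q_0,\dots,q_{\ell-1}$, both (G1) and (G2) hold; here we use $\ell\ge2$.
A diagonal element of $\mathfrak{sp}(V_0)$ with distinct eigenvalues descends to every $V_i$.
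This gives a solution $(X,0)$ of~\eqref{chain}, with $p_1=\dots=p_\ell=0$.

Next, fix $i<\ell$ and drop the single condition $q_iC_i=0$ from the definition of a dependence.
Then $E$ is still self-adjoint, commutes with $\sM$, and maps $\ker\rho_{a+1}$ into $\ker\rho_a$ for all $a$.
So $E$ preserves every plane and acts on it by a scalar, and this scalar is zero for the planes in $\ker\rho_\ell$.
The other scalars vanish because $q_{i'}\rho_{i'}E=0$ for some $i'\ne i$.
It follows that $p_{i+1}$ may be prescribed arbitrarily in a solution of~\eqref{chain}.
A general solution $(X',p')$ thus has all coordinates of $p'_1,\dots,p'_\ell$ non-zero.
Then $(X+\epsilon X',\epsilon p')$ is regular for small $\epsilon\ne0$.
\end{proof}

By Lemma~\ref{dense}, every relation between the generators of $S$ holds on $\YY$.
So each good datum determines a maximal ideal of $S$.

Given linear maps $C_i\colon V_{i+1}\to V_i$, consider the function
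\[
\mathcal L=\sum_{i\in I}q_iX_i^{a_i}p_i-\sum_{i<\ell}\tr C_i(p_{i+1}q_i-X_{i+1}T_i+T_iX_i).
\]
It is a polynomial on the vector space obtained by omitting~\eqref{chain} from the definition of a datum.
We call a datum \emph{critical} if all the $X_i$ are nilpotent and, for some choice of the $C_i$, the function $\mathcal L$ and all its partial derivatives vanish there.

\begin{lem}\label{incrit}
The maximal ideal $\mathfrak m$ determined by a good critical datum $\DD$ lies in $\Crit$.
\end{lem}

\begin{proof}
We have $Z_+\subseteq\mathfrak m$ because the $X_i$ are nilpotent.
Choose bases of path vectors for the spaces $V_i$ and $V_{-i}$ of $\DD$, and take the same path vectors in $\DD(x,y)$.
The determinants of the pairings between them lie in $S\setminus\mathfrak m$, so these vectors are again bases.
In these bases, all the matrices of $\DD(x,y)$, including those of the forms, have entries in $S_{\mathfrak m}$.
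Modulo $\mathfrak m$ they reduce to the matrices of $\DD$.
By symplectic Gram--Schmidt over $S_{\mathfrak m}$, we may arrange that the forms have constant matrices.
By~\eqref{chain} and~\eqref{W}, $W$ is the value of $\mathcal L$ at these entries.
Taylor expansion at $\DD$ gives $W\in\mathfrak m^2S_{\mathfrak m}$, and hence $W\in\mathfrak m^2$.
\end{proof}

Our critical data will have $a_\ell=1$ and $p_1=\dots=p_{\ell-1}=0$.
Under these assumptions, differentiating $\mathcal L$ shows that a datum with nilpotent $X_i$ is critical provided that
\begin{enumerate}[label=(C\arabic*),leftmargin=4em]
\item $C_iX_{i+1}=X_iC_i$ for $0\le i<\ell$, and $T_{i-1}C_{i-1}=C_iT_i$ for $0<i<\ell$;
\item $q_iX_i^{a_i}=q_{i-1}C_{i-1}$ for $0<i<\ell$;
\item $X_0^{a_0}p_0=0$, $C_{\ell-1}p_\ell=0$, and $q_\ell X_\ell=0=q_{\ell-1}C_{\ell-1}$;
\item $C_0T_0-\sum_{a+b=a_0-1}X_0^ap_0q_0X_0^b$ and $T_{\ell-1}C_{\ell-1}+p_\ell q_\ell$ are self-adjoint.
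\end{enumerate}

For $j,k,m\ge0$ with $j+2k\le\ell$, define $\beta_{j,k,m}\in\mathsf Q^+$ by
\[
f_i=2m+\min\{2k,\max\{0,j+2k-i\}\}.
\]
By~\eqref{forms}, it has height $2k(j+k)+2\ell m$, and its defect for $\La=\La_j$ is $k+2m$.

\begin{prop}\label{levelone}
Let $\La=\La_j$ and $\beta=\beta_{j,k,m}\ne0$, and suppose that $j+\max\{2k,2\}\le\ell$.
Then $\dim\Crit\ge k+2m$.
\end{prop}

\begin{proof}
We construct a family of good critical data, in four steps.

\emph{The spaces.}
Let $U=U'\oplus U''$, where $U'=\C[z]/(z^k)$ and $U''$ has basis $u_1,\dots,u_m$.
Let $z$ act as zero on $U''$.
Put $V_0=U\oplus U^*$, with
\[
\langle(u,\xi),(u',\xi')\rangle=\xi'(u)-\xi(u').
\]
We identify a bilinear form $\Gamma$ on $U$ with the operator $(u,\xi)\mapsto(0,\Gamma(u,\cdot\,))$ on $V_0$.
This operator lies in $\mathfrak{sp}(V_0)$ if $\Gamma$ is symmetric, and is self-adjoint if $\Gamma$ is skew.
Define $\phi\in U^*$ by $\phi(z^a)=\delta_{a,k-1}$ and $\phi(u_r)=1$.
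We regard $\phi$ as a vector in $V_0$, and also as the covector $\langle\,\cdot\,,\phi\rangle$.

Choose general $\tau_1,\dots,\tau_m\in\C$.
For $u,u'\in U'$, put
\[
\Gamma(u,u')=\phi(u)\phi(u'),\quad
\Gamma(u,u_s)=0,\quad
\Gamma(u_r,u')=2\phi(u'),\quad
\Gamma(u_r,u_s)=\frac{2\tau_r}{\tau_r+\tau_s}.
\]
Then $\Gamma-\phi\otimes\phi$ is skew.
Let $E=(z\oplus z^{\mathsf t})+\Gamma$.
Since $z\oplus z^{\mathsf t}$ is self-adjoint, so is $E-\phi\otimes\phi$.
The operator $E$ preserves $K=U'\oplus U'^*$, and acts on it as a single nilpotent Jordan block.
With $N=\max\{2k,2\}$, we have $E^N=0$ and $E^{N-1}U^*=0$.

Put $K_i=0$ for $i\le j$, and $K_i=K\cap\ker E^{i-j}$ for $i\ge j$.
Let $V_i=V_0/K_i$, let $T_i$ be the projection, and let $C_i$ be induced by $E$.
The second half of (C1) is then clear.
Give $V_\ell=U''\oplus U''^*$ the form which is $-\tau_r^2$ times the original one on the plane spanned by $u_r$ and $u_r^*$.
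Thus $\sM$ is $0$ on $K$ and $-\tau_r^2$ on that plane.

\emph{The vectors and covectors.}
Put $p_\ell=\sum_ru_r^*/\tau_r$ and $p_1=\dots=p_{\ell-1}=0$.
The operator $u_r\mapsto\sum_s\Gamma'_{rs}u_s^*$ on $V_\ell$ is self-adjoint if $(\tau_s^2\Gamma'_{rs})$ is skew, and lies in $\mathfrak{sp}(V_\ell)$ if this matrix is symmetric.
For $T_{\ell-1}C_{\ell-1}+p_\ell q_\ell$ we have
\[
\tau_s^2\Gamma'_{rs}=\tau_s^2\Bigl(\frac{2\tau_r}{\tau_r+\tau_s}-\frac{\tau_r}{\tau_s}\Bigr)=\tau_r\tau_s\,\frac{\tau_s-\tau_r}{\tau_r+\tau_s}.
\]
This is skew, which gives the second half of (C4).

Choose a general $\eta\in V_0^*$, and write its restriction to $U^*$ as $\bar\eta=\eta'+\sum\eta_ru_r\in U$.
Then $\eta'$ is a unit of $\C[z]/(z^k)$, and all the $\eta_r$ are non-zero.
Define the $q_i$ by
\[
q_i\rho_i=\phi z^i\quad(0\le i<j),\qquad q_i\rho_i=\eta E^{i-j}\quad(j\le i<\ell).
\]
The covectors $\eta E^a$ with $a<2k$ separate $K$, and $\eta$ and $\eta E$ separate each of the $m$ planes.
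As $j+N\le\ell$, conditions (G1) and (G2) follow.
Put $\nu=q_{\ell-1}\rho_{\ell-1}$.
Then $\nu(U^*)=0$ and $\nu E=0$, so $\nu(zU)=0$.
Moreover $\nu=0$ unless $j+N=\ell$.

\emph{The operators $X_i$.}
Let $X_0$ be given by the symmetric form $\Xi$ with
\[
\Xi(u,u')=\xi(uu'),\qquad
\Xi(u,u_s)=-\frac{\nu(u)}{\tau_s},\qquad
\Xi(u_r,u_s)=\frac{\tau_r\nu(u_s)-\tau_s\nu(u_r)}{\tau_s^2-\tau_r^2},
\]
for $u,u'\in U'$ and $r\ne s$.
It remains to choose $\xi\in U'^*$ and the entries $\Xi(u_r,u_r)$.
Put $\epsilon=1$ if $j>0$, and $\epsilon=\sqrt{-1}$ if $j=0$.
Since $\eta'$ and the $\eta_r$ are invertible, there is a unique choice for which $\Xi(\,\cdot\,,\bar\eta)=\epsilon\phi z^j$, that is,
\begin{equation}\label{etaX}
\eta X_0=\epsilon\phi z^j.
\end{equation}

We have $X_0^2=0$, and $X_0$ commutes with $E$ because $\Xi(zu,u')=\Xi(u,zu')$.
For $i<\ell$, either $K_i\subseteq EK$ or $\nu=0$.
In both cases $X_0K_i\subseteq K$, so $X_0$ preserves $K_i$.
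Let $X_i$ be the induced operator on $V_i$.
Then~\eqref{chain} holds for $i<\ell-1$.
The map $\rho_\ell X_0+p_\ell\nu$ kills $K$, by the formula for $\Xi(u,u_s)$, so it induces an operator $X_\ell$ on $V_\ell$.
This operator satisfies~\eqref{chain}, and it lies in $\mathfrak{sp}(V_\ell)$ by the formula for $\Xi(u_r,u_s)$.

\emph{The remaining conditions.}
The image of $X_\ell$ lies in $U''^*$, and so does $p_\ell$.
This subspace is killed by $X_\ell$, $q_\ell$ and $E$.
Also $X_0E=EX_0$ has image in $z^{\mathsf t}U^*\subseteq K_{\ell-1}$.
Together with $\nu E=0$, this proves (C1) and the last three equations of (C3).
Condition (C2) follows from the definition of the $q_i$, using~\eqref{etaX} when $i=j$.

If $j>0$, then $a_0=1$ and $p_0=\phi$, so $X_0p_0=0$ and $p_0q_0=\phi\otimes\phi$.
If $j=0$, then $a_0=3$ and $q_0=\eta$.
In this case~\eqref{etaX} gives $X_0p_0=-\epsilon\phi$, so the sum in (C4) is $X_0p_0q_0X_0=\phi\otimes\phi$.
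In both cases (C3) and (C4) hold, and our datum is good and critical.

Finally, $\phi$ is a constant multiple of the path vector $p_0$ or $X_0p_0$.
So the values
\[
\eta\sM^b\phi=\sum_r\eta_r(-\tau_r^2)^b\quad(1\le b\le2m),\qquad
\eta E^a\phi=\phi(z^a\bar\eta)\quad(0\le a<k)
\]
are constant multiples of path functions.
They are algebraically independent functions of the $\tau_r$, the $\eta_r$ and $\eta'$.
By Lemma~\ref{incrit}, $\dim\Crit\ge k+2m$.
\end{proof}

\begin{prop}\label{higher}
Under the hypotheses of Theorem~\ref{main}(iii), let $\beta=m\delta$ with $m\ge1$.
Then $\dim\Crit\ge2lm$.
\end{prop}

\begin{proof}
Take the spaces, forms, maps $T_i$ and $C_i$, and vectors $p_1,\dots,p_\ell$ from the previous proof with $k=0$.
Then $V_i=V_0$ as vector spaces, $E^2=0$ and $\phi E=0$.
Put $X_i=0$ for all $i$, and $p_0=\phi$.
Let $q_{\kappa_1},\dots,q_{\kappa_l}$ be general, and put $q_i=q_{i-1}E$ for all other $i$ with $0<i<\ell$.
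The hypotheses on the charges give $q_{\kappa_a-1}E=0$ for every $a$, and $q_{\ell-1}=0$.
So~\eqref{chain} and (C1)--(C4) hold.
The datum is good because $q_{\kappa_1}$ and $q_{\kappa_1+1}$ separate each plane.

The path functions $q_{\kappa_a}\sM^b\phi$ determine the $\tau_r$ and the $q_{\kappa_a}(u_r^*)$, up to finitely many possibilities.
The pairings of $q_{\kappa_a}\sM^b$ with $q_{\kappa_1}$ then determine the $m(l-1)$ quantities
\[
q_{\kappa_a}(u_r)q_{\kappa_1}(u_r^*)-q_{\kappa_a}(u_r^*)q_{\kappa_1}(u_r)\qquad(2\le a\le l,\ 1\le r\le m).
\]
This gives $m+lm+m(l-1)=2lm$ independent parameters, and Lemma~\ref{incrit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Theorem~\ref{upper} and Lemma~\ref{defect}.
For (iii), combine (i) with Propositions~\ref{criterion} and~\ref{higher} to get $\cx\RR^\La_{m\delta}=2lm$.
Lemmas~\ref{reduce} and~\ref{defect} then give
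\[
2l\lfloor n/2\ell\rfloor\le\cx\RR^\La_n\le ln/\ell+\ell l^2/2.
\]

For (ii), Theorem~\ref{known}(ii) lets us assume that $\La_\kappa-\beta$ is dominant.
Its pairing with $\alpha_i^\vee$ is then $\delta_{i,\kappa'}$ for some $\kappa'\in I$.
Applying the diagram automorphism $i\mapsto\ell-i$ if necessary, we may assume that $\kappa'\ge\kappa$, and that $\kappa\le\ell/2$ if $\kappa'=\kappa$.
By~\eqref{forms}, $f_i-f_{i+1}$ is $1$ for $\kappa\le i<\kappa'$ and is $0$ otherwise.
Since $f_0$ and $f_\ell$ are even, $\kappa'=\kappa+2k$ and $\beta=\beta_{\kappa,k,m}$ for some $k,m\ge0$.
As $(\ell,\kappa)\ne(2,1)$, we have $\kappa+\max\{2k,2\}\le\ell$.
Propositions~\ref{criterion} and~\ref{levelone}, together with (i), give $\cx\RR^\La_\beta=k+2m=\df\beta$.

By Lemma~\ref{reduce}(ii), $\cx\RR^\La_n$ is the largest value of $k+2m$ among the $\beta_{j,k,m}$ and $\beta_{\ell-j,k,m}$ of height at most $n$.
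If $\beta_{\ell-j,k,m}$ is defined, then so is $\beta_{j,k,m}$, and its height is no larger.
It remains to see that the constraint $j+2k\le\ell$ may be dropped.
If $j+2k>\ell$, then $k\ge2$, since $j+2\le\ell$.
Replacing $(k,m)$ by $(k-2,m+1)$ then preserves $k+2m$, and changes $2k(j+k)+2\ell m$ by
\[
2\ell+8-4(j+2k)\le4-2\ell\le0.
\]
This proves the formula in (ii), and completes the proof of the main theorem.
\end{proof}

\end{document}
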